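\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Ann}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\osc}{osc}

\title[Orthogonal almost representations]{Almost Representations of Crystallographic Groups by Orthogonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finitely generated virtually abelian groups whose almost representations by orthogonal, unitary or symplectic unitary matrices are uniformly close to representations.
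For these groups a defect $\delta$ can always be repaired at a cost of order $\sqrt\delta$, which is optimal from rank two on.
Over the reals the list contains all wallpaper groups, exactly the centrosymmetric three-dimensional space groups, some groups of rank four, and no group of higher rank.
\end{abstract}

\maketitle

\section{Introduction}

Lin proved in \cite{Lin} that two almost commuting self-adjoint matrices are close to commuting ones, uniformly in the matrix size.
Friis and R{\o}rdam found a short proof \cite{FR}, and Kachkovskiy and Safarov showed that a commutator of norm $\delta$ can be removed at a cost of order $\sqrt\delta$ \cite{KS}.
For unitary matrices the analogous statement is false \cite{Voi}.
A winding number stands in the way \cite{EL}, and it is the only obstruction \cite{ELP,GL}.

Loring and S{\o}rensen \cite{LS} showed that no obstruction remains over the reals or the quaternions.
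That is, a pair of orthogonal, or symplectic unitary, matrices with small commutator is near a commuting pair of the same kind.
Their proof gives no estimate.
Dor-On, Hall and Kachkovskiy obtained a power bound in the complex case \cite{DHK}.
Herrera then obtained the bound $C\delta^{1/8}$ for orthogonal and symplectic pairs, among other symmetry classes \cite{Her}.

The theorem of Loring and S{\o}rensen is a statement about the group $\Z^2$.
We find all virtually abelian groups for which it holds, together with the optimal estimate.

Let $\K$ be $\R$, $\C$ or $\HH$, and let $U(n,\K)$ be $O(n)$, $U(n)$ or $Sp(n)$ accordingly.
Fix a finite presentation of a group $\Gamma$.
A \emph{$\delta$-representation over $\K$} assigns an element of $U(n,\K)$ to each generator, so that every relator is within $\delta$ of $1$ in operator norm.
Let $\e(\delta)$ be the supremum, over all $n$ and all $\delta$-representations, of the distance on the generators to the nearest homomorphism $\Gamma\to U(n,\K)$.
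We call $\Gamma$ \emph{stable over $\K$} if $\e(\delta)\to0$ as $\delta\to0$.

Suppose that $A\cong\Z^d$ is a normal subgroup of finite index in $\Gamma$.
The irreducible representations of $\Gamma$ over $\K$ lie over points of the torus $T=\widehat A$.
The \emph{type} of such a representation is its commutant, which is $\R$, $\C$ or $\HH$.
To a symmetric triangulation $X$ of $T$ we attach groups $Z_p(X)$ of simplicial $p$-cycles (Definition~\ref{def:cycles}).
They are computed from finitely many finite-dimensional representations.
In a $2$-cycle, for example, an irreducible representation over a triangle carries a coefficient in $0$, $\Z$ or $\Z/2$, according as its type is $\R$, $\C$ or $\HH$.
Our main theorem is the following.

\begin{thm}\label{thm:main}
For $\Gamma$, $\K$ and $X$ as above, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Gamma$ is stable over $\K$.
\item There is a constant $C$ with $\e(\delta)\le C\sqrt\delta$ for all $\delta>0$.
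\item $d\le4$, all irreducible representations over open simplices of dimension at least three have type $\R$, and $Z_2(X)=Z_4(X)=0$.
\end{enumerate}
If $d\ge2$, there is $c>0$ with $\e(\delta)\ge c\sqrt\delta$ for all small $\delta$.
\end{thm}

For crystallographic groups the criterion takes a simple form.

\begin{thm}\label{thm:cryst}
Let $\Gamma$ be a crystallographic group of dimension $d$ with point group $P$.
\begin{enumerate}[(a)]
\item Let $d=2$. All $17$ groups are stable over $\R$. All except $p2$, $p4$ and $p6$ are stable over $\HH$. The groups stable over $\C$ are the $12$ for which $P$ contains a reflection.
\item If $d=3$, then $\Gamma$ is stable over $\R$ if and only if $-1\in P$.
\item If $d=4$ and $\Gamma$ is stable over $\R$, then $P$ contains $-1$ and an element of determinant $-1$. The converse holds if $\Gamma$ is generated by reflections.
\item $\Gamma$ is not stable over $\C$ or $\HH$ if $d\ge3$, nor over $\R$ if $d\ge5$.
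\end{enumerate}
\end{thm}

Thus $\Z^3\rtimes\{\pm1\}$ and the fourth power of the infinite dihedral group are stable over $\R$, while $\Z^3$ and $\Z^4\rtimes\{\pm1\}$ are not.
The qualitative statements over $\C$ in Theorem~\ref{thm:cryst} are due to Eilers, Shulman and S{\o}rensen \cite{ESS}.
Two small cases of Theorem~\ref{thm:main} give the sharp form of the theorem of \cite{LS} and its version for anticommuting matrices, a relation proposed for study there.

\begin{cor}\label{cor:pairs}
There is a constant $C$ with the following property.
For either sign and all $U,V\in O(n)$ there are $U',V'\in O(n)$ with $U'V'=\pm V'U'$ and
\[
\|U-U'\|,\ \|V-V'\|\le C\|UV\mp VU\|^{1/2},
\]
provided that $\|UV\mp VU\|\le 1/C$. The same holds in $Sp(n)$.
\end{cor}

We follow the plan of \cite{FR,ELP,LS}: open holes in the cells of the spectrum, and retract to a lower skeleton.
Two things have to be added.
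The first is Proposition~\ref{prop:hole}, which opens a hole in a cell of any dimension and any type once a single index vanishes.
Its proof starts from a stable approximation argument of Dadarlat \cite{D1}.
The auxiliary summand is then found inside the given matrices, in the spirit of \cite{GL}.
The second is a way to treat all cells of a triangulation of mesh about $\sqrt\delta$ at once, which turns a qualitative argument into the sharp estimate.
The negative results use another idea of Dadarlat \cite{D2}; compare \cite{BLR} for real spheres.
The constants come from compactness arguments and are not explicit.

\section{Recasting the problem}

We work with real $C^*$-algebras and their $K$- and $KK$-theory \cite{Sch,BLR}.
Constants may depend on $\Gamma$ and on the choices fixed in this section, but never on the matrix size.
For sequences of operators, $x_n\approx y_n$ means $\|x_n-y_n\|\to0$.

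\subsection{Cycles}

We view a real or quaternionic Hilbert space as a complex one with an antiunitary $J$, where $J^2=1$ or $J^2=-1$ respectively.
In these cases put $\widetilde\Gamma=\Gamma\times\langle J\rangle$ with $J$ of order four.
For $\K=\C$ put $\widetilde\Gamma=\Gamma$.
Elements involving an odd power of $J$ are called \emph{antiunitary}, and always act antilinearly.
Let $\cA$ be the real $C^*$-algebra $\C\rtimes\widetilde\Gamma$ modulo the relation $J^2=\pm1$.
Its representations correspond to those of $\Gamma$ over $\K$.

The finite group $F=\widetilde\Gamma/A$ acts on $T$, with $J$ acting by $\chi\mapsto\bar\chi$.
By a \emph{triangulation} we mean an invariant triangulation by affine simplices in which an element that preserves a simplex fixes it pointwise.
One is obtained by repeated barycentric subdivision of the Voronoi cell of an invariant flat metric.
Write $X^p$ for the $p$-skeleton, and $\cA(Y)$ for the subquotient of $\cA$ supported on an invariant locally closed set $Y$.

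\begin{defi}\label{def:cycles}
Put $I_p=\cA(X^p\setminus X^{p-1})$. We let $Z_p(X)$ be the kernel of the boundary map
$\partial\colon KK_0(I_p,\R)\to KK_{-1}(I_{p-1},\R)$.
\end{defi}

It is convenient to replace $\cA$ by a crossed product with a finite group.
Let $k=|F|$ and $A'=\frac1kA$.
Since $k$ annihilates $H^2(\Gamma/A,A)$, the inclusion of $A$ extends to an embedding $\widetilde\Gamma\subseteq\Gamma'=A'\rtimes F$.
By induction, representations of $\widetilde\Gamma$ correspond to representations of $\Gamma'$ with a system of imprimitivity over $\Gamma'/\widetilde\Gamma\cong A'/A$.
Such a system is generated by the functions $\lambda\beta$, where $\beta$ is a character of $A'/A$ and $\lambda^k=1$.
Let $G$ be the semidirect product of this group of functions with $F$.
It acts by affine maps on the covering torus $T'=\widehat{A'}$, with $T'/G=T/F$, and
\[
M_{[A':A]}(\cA)\cong\cA':=z\,\big(C(T')\rtimes G\big).
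\]
Here $z$ is the central projection which identifies the constant functions $\lambda$ with scalars and $J^2$ with $\pm1$.
We lift triangulations to $T'$ without changing notation.

For a simplex $c$ with stabilizer $G_c$, put $\cA_c=z(\C\rtimes G_c)$.
The simple modules of this finite-dimensional algebra correspond to the irreducible representations over a point of the open simplex $c$.
The algebra $I_p$ is Morita equivalent to $\bigoplus_cC_0(\R^p,\R)\otimes\cA_c$, summed over the orbits of $p$-simplices. Hence
\begin{equation}\label{eq:bredon}
KK_i(I_p,B)=\bigoplus\nolimits_cK_{i-p}(\cA_c^{\op}\otimes B),
\end{equation}
naturally in $B$.
The map $\partial$ is the signed sum of the maps induced by the inclusions $\cA_c\subseteq\cA_{c'}$, for $c'$ a face of $c$.
So $Z_p(X)$ is the group of $p$-cycles in the Bredon chain complex of $T'$ with coefficients $K_{-p}(\cA_c^\op)$.
A simple module of type $D$ contributes a summand $K_{-p}(D)$, and
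\begin{gather*}
K_{-1}(D)=0,\qquad K_{-3}(\R)=0,\qquad K_{-4}(D)=\Z,\\
K_{-2}(\R)=0,\qquad K_{-2}(\C)=\Z,\qquad K_{-2}(\HH)=\Z/2 .
\end{gather*}

\begin{lem}\label{lem:allX}
If condition (iii) holds for one triangulation, then $Z_p(X)=0$ for every triangulation $X$ and every $p\ge1$.
\end{lem}
\begin{proof}
Stabilizers are constant on open simplices, so the first two conditions in (iii) do not depend on $X$.
They give $Z_p(X)=0$ for $p\ne2,4$.
For $p=2,4$ they show that there are no $(p+1)$-chains.
Thus $Z_p(X)$ is a Bredon homology group of $T'$, and is independent of $X$.
\end{proof}

\subsection{The right scale}

Fix a basis $u_1,\dots,u_d$ of $A'$, viewed as functions on $T'$.
Given unitaries $U_1,\dots,U_d$, evaluate monomials by $U^a=U_1^{a_1}\cdots U_d^{a_d}$.
A \emph{$\delta$-system} consists of a finite-dimensional module $H$ over $z(\C\rtimes G)$, with action $g\mapsto R_g$, and unitaries $U_i$ on $H$ such that
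\[
\|[U_i,U_j]\|\le\delta,\qquad\|R_gU_iR_g^{-1}-(g\cdot u_i)(U)\|\le\delta .
\]
A $0$-system is a representation of $\cA'$.

Inducing a $\delta$-representation of $\Gamma$ to $\Gamma'$ gives operators which satisfy all these relations, and those of $G$, up to $O(\delta)$.
Finite groups are stable at a linear rate \cite{Kaz}, and close representations of a finite group are conjugate by a correspondingly small rotation.
So at a cost $O(\delta)$ we obtain an $O(\delta)$-system, without changing $J$ or the system of imprimitivity.
Suppose it is within $\e$ of a $0$-system with the same $R$.
Restriction to the trivial coset then gives a representation of $\Gamma$ within $O(\e+\delta)$ of the original $\delta$-representation.
It therefore suffices to correct systems.

Let $X_m$ be the preimage of $X$ under $\chi\mapsto\chi^m$, lifted to $T'$.
It is a triangulation of mesh $O(1/m)$.
Only finitely many stars of simplices, with their stabilizer actions, occur as $m$ varies.

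Fix a sequence $m_n\to\infty$ and put $Y_n=X_{m_n}^p$.
Call $f_n\in C(Y_n)$ \emph{admissible} if the sequence is bounded and its restrictions to closed simplices, transported to a standard simplex, are equicontinuous.
Let $\osc(f_n)$ be the largest oscillation of $f_n$ on a simplex.
A \emph{$p$-dimensional approximation} is a uniformly bounded sequence of equivariant, linear, $*$-preserving maps $\phi_n\colon C(Y_n)\to B(H_n)$, with $H_n$ modules as above, such that
\[
\phi_n(1)\approx1,\qquad\phi_n(f_ng_n)\approx\phi_n(f_n)\phi_n(g_n)
\]
for all admissible sequences.
It defines a $*$-homomorphism into $\prod B(H_n)/\bigoplus B(H_n)$, so $\limsup\|\phi_n(f_n)\|\le\limsup\|f_n\|$.
The core of the paper is the next theorem, proved in Section~\ref{sec:holes}.

\begin{thm}\label{thm:lift}
Assume (iii), and let $(\phi_n)$ be a $d$-dimensional approximation.
For large $n$ there are equivariant unital $*$-homomorphisms $\pi_n\colon C(T')\to B(H_n)$ such that, for every admissible sequence,
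\[
\limsup\|\phi_n(f_n)-\pi_n(f_n)\|\le d\,\limsup\osc(f_n).
\]
\end{thm}

Two lemmas connect this theorem with systems.

\begin{lem}\label{lem:ucp}
Given $\delta_n$-systems with $\delta_n>0$ and $m_n^2\delta_n\to0$, there is a $d$-dimensional approximation with $\phi_n(a_n)\approx U^{a_n}$ whenever $a_n\in A'$ and $|a_n|=O(m_n)$.
\end{lem}
\begin{proof}
We drop the index $n$.
Let $\Phi\subseteq A'$ be a cube of side $\lceil\delta^{-1/2}\rceil$.
Compress the regular representation of $A'$ on $\ell^2(A')\otimes H$ by the isometry $\xi\mapsto|\Phi|^{-1/2}\sum_{b\in\Phi}e_b\otimes(U^b)^*\xi$.
This gives a unital completely positive map on $C(T')$.
Since $U^aU^b=U^{a+b}+O(|a||b|\delta)$, it sends $a$ to $U^a+O(|a|\sqrt\delta)$.
Average this map over $G$ to obtain an equivariant map $\phi$, with
$\phi(a)=U^a+O(|a|\sqrt\delta+|a|^2\delta)$.

Take a Stinespring dilation $\sigma$ of $\phi$, and let $e$ be the projection onto $H$.
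As $\phi(a)$ is almost unitary, $[e,\sigma(a)]\approx0$ uniformly for $|a|\le Km$, for every fixed $K$.
We must show that $[e,\sigma(f)]\approx0$ for admissible $f$.

Given $\e>0$, choose $\eta>0$ such that $f$ varies by at most $\e$ on balls of radius $\eta/m$.
Let $w$ be a smooth real bump function of that radius and of $L^2$-norm one, obtained by rescaling a fixed function.
Let $w_y$ be its translates. By Parseval's identity,
\[
e':=\int_{T'}\sigma(w_y)\,e\,\sigma(w_y)\,dy=\sum_a|\hat w(a)|^2\sigma(a)\,e\,\sigma(a)^*.
\]
The weights have total mass one, and mass $O((K\eta)^{-2})$ outside $|a|\le Km$.
Hence $e'\approx e$.
In the integral for $[\sigma(f),e']$ we may replace $f$ by $f-f(y)$.
As $\int w_y^2\,dy=1$, the Cauchy--Schwarz inequality then gives $\|[\sigma(f),e']\|\le2\e$.
\end{proof}

\begin{lem}\label{lem:boot}
Let $U$ be a $\delta$-system and $\pi$ a $0$-system with the same $R$.
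Suppose that $\|\pi(a)-U^a\|\le\frac12$ for all $a\in\{1,\dots,L\}^d$.
Then $U$ is within $O(1/L+L\delta)$ of a $0$-system with the same $R$.
\end{lem}
\begin{proof}
Put $V_0=L^{-d}\sum_a\pi(a)(U^a)^*$, summed over the cube.
Then $\|V_0-1\|\le\frac12$, and shifting the summation index gives $\pi(u_i)V_0-V_0U_i=O(1/L+L\delta)$.
Both estimates hold for every $R_gV_0R_g^{-1}$, and so for their average $V$.
By holomorphic functional calculus the second estimate passes to the unitary $V(V^*V)^{-1/2}$, which commutes with $G$.
Conjugate $\pi$ by this unitary.
\end{proof}

\section{From $K$-theory to extensions}

In this section functions are real-valued, and $M_j$ are finite-dimensional Hilbert spaces over $D\in\{\R,\C,\HH\}$.
Put $Q=\prod B(M_j)/\bigoplus B(M_j)$.
An \emph{asymptotic representation} of a real $C^*$-algebra is a uniformly bounded sequence of linear $*$-preserving maps into $B(M_j)$ which defines a homomorphism into $Q$.

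In Karoubi's picture \cite{Kar}, a $K$-theory class is given by two gradings, that is, self-adjoint unitaries anticommuting with a Clifford action.
These relations are stable, so a sufficiently multiplicative map pushes forward any given class.
Let $b\in K_{-p}(C_0(\R^p))$ be the Bott class.
An asymptotic representation $(\phi_j)$ of $C_0(\R^p)$ has an \emph{index} $\phi_{j*}(b)\in K_{-p}(D)$ for large $j$.

Two finite-dimensional gradings that represent zero are joined by a path of length at most $\pi$.
Indeed, off the kernel of their sum one rotates directly into the other.
On that kernel, the vanishing of the class supplies a further grading which anticommutes with both \cite{ABS}.
It follows that
\begin{equation}\label{eq:inj}
K_i(Q)\longrightarrow\prod K_i(D)\Big/\bigoplus K_i(D)\quad\text{is injective.}
\end{equation}

We use the following case of unsuspended $E$-theory.
It is due to Dadarlat and Loring \cite{DL} over $\C$, and to Boersema and Loring over $\R$; see \cite[Section 4]{BL}, and \cite{BLR} for the comparison with $KK$-theory.

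\begin{thm}\label{thm:E}
Let $B$ be a separable real $C^*$-algebra and $p\ge1$.
Evaluation on $b$ is a bijection from the homotopy classes of asymptotic morphisms from $C_0(\R^p)$ to $B\otimes\mathcal K$ onto $K_{-p}(B)$.
\end{thm}

\subsection{The stable case}

A tuple $x=(x_0,\dots,x_p)$ of self-adjoint operators is \emph{$\eta$-spherical} if all $[x_i,x_j]$ and $\sum x_i^2-1$ have norm at most $\eta$.
Since $C(S^p)$ is the unitization of $C_0(\R^p)$, such a tuple has an index when $\eta$ is small.

\begin{lem}\label{lem:stable}
Let $p\ge1$ and $\e>0$. There are $\eta>0$ and $N$ with the following property.
For every $\eta$-spherical tuple $x$ of index zero on a finite-dimensional space $M$, there are $0$-spherical tuples $y$ on $M^N$ and $y'$ on $M^{N+1}$ with $\|x\oplus y-y'\|\le\e$.
\end{lem}
\begin{proof}
Take functions $h_1,\dots,h_L$ on $S^p$ with $\sum h_l^2=1$ and with small supports, containing points $\theta_l$.
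For an $\eta'$-spherical tuple $x$ on $M$, evaluate polynomial approximations of the $h_l$ at $x$.
The column $(h_l(x))_l\colon M\to M^L$ is almost an isometry, and it almost intertwines $x$ with $\mathrm{diag}(\theta_1,\dots,\theta_L)$.
So there are $L$ and $\eta'$, depending only on $p$ and $\e$, such that $x\oplus\bar x$ is within $\e/3$ of a $0$-spherical tuple on $M^L$, for some tuple $\bar x$.

If the lemma fails, there are $(1/j)$-spherical tuples of index zero on spaces $M_j$ for which it fails with $N=j$.
They define a homomorphism $C_0(\R^p)\to Q$.
By \eqref{eq:inj} it kills $b$, and it does so already in a separable subalgebra of $Q$.
By Theorem~\ref{thm:E} it is null-homotopic as an asymptotic morphism.
Evaluate the homotopy at a large parameter, compress it to a matrix algebra $M_k(Q)$, sample it at finitely many times, and lift.
We obtain $k$ and $m$ such that, for all large $j$, there are $\eta'$-spherical tuples $x^0,\dots,x^m$ on $M_j^k$ with these properties:
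$x^0$ is the direct sum of the given tuple and a scalar one, $x^m$ is scalar, and $\|x^i-x^{i-1}\|\le\e/3$.

In the tuple $x^0\oplus\bigoplus_{i=1}^m(\bar x^i\oplus x^i)$, the part after $x^0$ is within $\e/3$ of a $0$-spherical tuple.
The whole is a rearrangement of $\bigoplus_{i=1}^m(\bar x^i\oplus x^{i-1})\oplus x^m$, and so is within $2\e/3$ of a $0$-spherical tuple.
Thus the conclusion holds for all large $j$ with $N=k-1+mkL$.
Adding scalar tuples, it holds with any larger $N$. This is a contradiction.
\end{proof}

\subsection{The unstable case}

Let $\Ball$ be the open unit ball of $\R^p$ and let $\Ann=S^{p-1}\times[0,1)$.
The map $(\theta,r)\mapsto r\theta$ identifies $C_0(\Ball)$ with a subalgebra of $C_0(\Ann)$.

\begin{prop}\label{prop:hole}
Let $(\phi_j)$ be an asymptotic representation of $C_0(\Ball)$ whose index is eventually zero.
Then there is an asymptotic representation $(\lambda_j)$ of $C_0(\Ann)$, on the same spaces, with $\lambda_j(f)\approx\phi_j(f)$ for all $f\in C_0(\Ball)$.
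\end{prop}
\begin{proof}
Fix $\e>0$, $0<r_0<\frac12$, and a finite set $\cF\subseteq C_0(\Ann)$ of contractions which do not depend on $r$ for $r\le2r_0$.
Write $x\sim y$ if $\limsup\|x_j-y_j\|=O(\e)$, and drop the index $j$.
By density and a diagonal argument, it suffices to find linear $*$-preserving maps $\lambda$, bounded independently of these data, with
\[
\lambda(f)\lambda(g)\sim\lambda(fg)\quad(f,g\in\cF),\qquad\lambda(f)\sim\phi(f)\quad(f\in\cF\cap C_0(\Ball)).
\]
We extend $\phi$ unitally.

Put $f_0(\theta)=f(\theta,0)$.
Choose a partition of unity $w_1,\dots,w_L$ on $S^{p-1}$ such that each $f_0$, $f\in\cF$, oscillates by at most $\e$ on each support.
View $S^p$ as $S^{p-1}\times[0,1]$ with its ends collapsed to a south and a north pole.
Choose functions $0\le\kappa,\kappa'\le1$ of the second coordinate, equal to $1$ near the south pole and to $0$ near the north pole, with $\kappa\kappa'=\kappa$.
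Put $\bar\kappa=1-\kappa$.
Let $\cF'\subseteq C(S^p)$ consist of $\kappa$, $\kappa'$, $\bar\kappa\kappa'f_0$ and $\bar\kappa\kappa f_0g_0$ for $f,g\in\cF$.
Take $N$ from Lemma~\ref{lem:stable}, for a tolerance so small that it forces $\e$-closeness on $\cF'$.

\emph{A light shell.}
Divide $[0,r_0)$ into $(L+1)N+3$ equal half-open intervals.
Let $I=[s,s')$ be one for which the spectral projection $e$ of $\phi(r)$ has the least rank, say $a$.
Let $e_-$ and $e_+$ be the spectral projections below and above $I$.
Define $\gamma\colon\Ball\to S^p$ by preserving $\theta$, stretching the middle third of $I$ over $[0,1]$, and sending everything else to the poles.
There are only finitely many choices of $I$, so its dependence on $j$ is harmless.

The map $f\mapsto\phi(f\circ\gamma)$ is asymptotically the direct sum of its compression $\psi$ to $e$ and of the evaluations at the poles, on $e_-$ and $e_+$.
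As $\gamma$ has degree $\pm1$, the index of $\psi$ is zero.

\emph{A heavy point.}
Choose a radial function $v_0\ge0$ supported in $\{r<s\}$.
Choose also $v_l=v(r)w_l(\theta)$ for $1\le l\le L$, with $v\ge0$ supported in $(s',2r_0)$.
We arrange that $\sum_{l=0}^Lv_l=1$ over all intervals other than $I$ and its neighbours.
The spectral subspace of $\phi(r)$ for those intervals has dimension at least $(L+1)Na$, and $\sum\phi(v_l)\approx1$ on it.
Consider the spectral subspaces of the $\phi(v_l)$ for $[\frac1{2L+2},\infty)$.
A unit vector $\xi$ orthogonal to all of them has $\sum\langle\phi(v_l)\xi,\xi\rangle\le\frac12$.
So their dimensions add up to at least $(L+1)Na$, and one of them contains the range of a projection $e'$ of rank $Na$.

Let $\Omega$ be the support of the corresponding $v_l$.
Since $e'$ is a bounded multiple of $\phi(v_l)$, we have $\phi(f)e'\approx0$ whenever $f$ vanishes on $\Omega$.
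After a vanishing perturbation we may assume that $e'\le e_-$ or $e'\le e_+$.

\emph{Moving the heavy point.}
Lemma~\ref{lem:stable} gives representations $\sigma$ and $\sigma'$ of $C(S^p)$, on $e'$ and $e+e'$, with $\psi\oplus\sigma\sim\sigma'$ on $\cF'$.
Extend $\sigma'$ to the whole space by the evaluations at the poles.
Both representations are supported on finite sets, so they can be applied to discontinuous functions.
Let $\gamma'$ be a set-theoretic section of $\gamma$ with values in the shell $\{r\in I\}$, and put
\[
\hat\phi(f)=(1-e')\phi(f)(1-e')+\sigma(f\circ\gamma').
\]
We identify functions on $S^p$ with their pull-backs by $\gamma$. Then:
\begin{enumerate}[(1)]
\item $\hat\phi(f)\hat\phi(g)\sim\hat\phi(fg)$ for contractions that oscillate by $O(\e)$ on $\Omega$, since then $[\phi(f),e']\sim0$;
\item $\hat\phi(f)\approx\phi(f)$ if $f$ is constant on $\{r\le2r_0\}$;
\item $\hat\phi(f)\sim\sigma'(f)$ for $f\in\cF'$.
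\end{enumerate}

\emph{The extension.}
Fix a value of $\theta$ to be used at the south pole, and define
\[
\lambda(f)=\hat\phi(\bar\kappa f)+\sigma'(\kappa f_0).
\]
For $f\in\cF$, the functions $\bar\kappa f$ and $\kappa'$ satisfy the hypothesis of (1).
Using (1) and (3), we get for $f,g\in\cF$
\begin{equation}\label{eq:glue}
\begin{aligned}
\hat\phi(\bar\kappa f)\sigma'(\kappa g_0)&=\hat\phi(\bar\kappa f)\sigma'(\kappa')\sigma'(\kappa g_0)\sim\hat\phi(\bar\kappa\kappa'f)\sigma'(\kappa g_0)\\
&\sim\sigma'(\bar\kappa\kappa f_0g_0)\sim\hat\phi(\bar\kappa\kappa fg).
\end{aligned}
\end{equation}
The same holds in the other order.
Adding the four terms of $\lambda(f)\lambda(g)$ gives $\lambda(f)\lambda(g)\sim\lambda(fg)$.
If $f\in\cF\cap C_0(\Ball)$, then $f$ is constant on $\{r\le2r_0\}$, and (2) and (3) give $\lambda(f)\sim\hat\phi(f)\approx\phi(f)$.
\end{proof}

\section{Opening up holes}\label{sec:holes}

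Let $(\phi_n)$ be a $p$-dimensional approximation.
The number of $p$-simplices grows with $n$, so we first separate them exactly.
Using finitely many charts, identify them equivariantly with the ball of radius two in $\R^p$, which contains $\Ball$.
For a compactly supported function $f$ on that ball, let $f^c$ be its copy on the simplex $c$.

\begin{lem}\label{lem:cut}
For large $n$ there are mutually orthogonal projections $e_c\in B(H_n)$, permuted by $G$ as the $p$-simplices $c$ are, with the following property.
Put $\phi_{n,c}(f)=e_c\phi_n(f^c)e_c$. Then
\begin{equation}\label{eq:cut}
\phi_n\Big(\sum_c(f_{n,c})^c\Big)\approx\sum_c\phi_{n,c}(f_{n,c})
\end{equation}
whenever the $f_{n,c}$ lie in a compact subset of $C_0(\Ball)$.
In particular the maps $\phi_{n,c}$, indexed by the pairs $(n,c)$, form an asymptotic representation.
\end{lem}
\begin{proof}
Choose real bump functions $h$ and $h'$, with $h=1$ on $\Ball$ and $h'=1$ on the support of $h$.
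For signs $s=(s_c)$ write $sh=\sum s_ch^c$, and similarly $sh'$.
Every sequence of such functions is admissible, so all limits below are uniform in the signs.

Define an equivariant map $W\colon H_n\to\bigoplus_cH_n$ by $W\xi=(\phi_n(h^c)\xi)_c$, and let $s$ act diagonally on the direct sum.
Averaging over independent random signs $t$, we have
\begin{gather*}
W^*W=\mathbb E\,\phi_n(th)^2\approx\phi_n\Big(\sum(h^c)^2\Big),\\
\|(W\phi_n(sh')-sW)\xi\|^2=\mathbb E\,\big\|\big(\phi_n(th)\phi_n(sh')-\phi_n(sth)\big)\xi\big\|^2 .
\end{gather*}
So $W\phi_n(sh')\approx sW$.
Hence $WW^*$ asymptotically commutes with all $s$, and is asymptotically equal to its block diagonal part.
Let $E$ be the spectral projection of that part for $[\frac12,\infty)$.
Then $V=W^*E(EWW^*E)^{-1/2}$ is an equivariant isometry from the range of $E$ into $H_n$, and $\phi_n(sh')V\approx Vs$.
Let $e_c$ be the image under $V$ of the $c$-th block of $E$.

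Put $x=\phi_n(\sum(f_{n,c})^c)$.
Then $W^*Wx\approx x$, so $Wx$ is asymptotically fixed by $WW^*$.
Therefore $x\approx W^*EWx$, and $VV^*x\approx x$. The same holds for $x^*$.
Since $x$ asymptotically commutes with $\phi_n(sh')$, it does so with $\sum s_ce_c$.
Averaging over $s$ gives $x\approx\sum e_cxe_c$.
Finally $e_c\approx\phi_n(h'^c)e_c$, so $e_cxe_c\approx\phi_{n,c}(f_{n,c})$ uniformly in $c$.
\end{proof}

\begin{prop}\label{prop:step}
Let $p\ge1$ and suppose that $Z_p(X_{m_n})=0$ for all $n$.
There is a $(p-1)$-dimensional approximation $(\psi_n)$ on the same modules such that, for every admissible sequence,
\[
\limsup\big\|\phi_n(f_n)-\psi_n\big(f_n|_{X_{m_n}^{p-1}}\big)\big\|\le\limsup\osc(f_n).
\]
\end{prop}
\begin{proof}
The stabilizer $G_c$ fixes $c$ pointwise.
So on real functions $\phi_{n,c}$ takes values in the commutant of $\cA_c$ on $e_cH_n$.
It splits into asymptotic representations on the multiplicity spaces of the simple $\cA_c$-modules.
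Their indices form an element $\zeta_n(c)\in K_{-p}(\cA_c^\op)$, and by equivariance $\zeta_n$ is a $p$-chain.
It is defined for all large $n$.

We claim that $\zeta_n$ is a cycle.
For a $(p-1)$-simplex $c'$, let $Y(c')$ be the open subset of $Y_n$ formed by $c'$ and the adjacent open $p$-simplices.
Only finitely many algebras $z(C_0(Y(c'))\rtimes G_{c'})$ occur.
Fix one of them.
The maps $\phi_n$ and the actions $R$, indexed by the pairs $(n,c')$ of this kind, give a homomorphism from it to a quotient $Q$ of a product of real matrix algebras.
Restrict its $KK$-class to the ideal coming from the $p$-simplices.
By exactness, the restricted class is killed by $\partial$.
Under \eqref{eq:bredon} and the natural map in \eqref{eq:inj}, it goes to the sequence of values $\zeta_n(c)$ on the adjacent simplices.
So the coefficient of $c'$ in $\partial\zeta_n$ vanishes for all but finitely many pairs $(n,c')$.
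This proves the claim, and hence $\zeta_n=0$ for large $n$.

Apply Proposition~\ref{prop:hole} to the multiplicity spaces, taking one simplex from each orbit and using the pairs $(n,c)$ as the index set.
Extend the resulting maps complex-linearly and transport them by $G$.
We obtain equivariant extensions $\lambda_{n,c}$ of the $\phi_{n,c}$ to $C_0(\Ann)$.

Let $\widetilde Y_n$ be $Y_n$ with each copy of $\Ball$ replaced by $\Ann$.
Let $q\colon\widetilde Y_n\to Y_n$ collapse the holes, and let $\nu\colon\widetilde Y_n\to X_{m_n}^{p-1}$ be the radial retraction.
Take a radial cutoff $\kappa$, the same in every simplex, which is $1$ near the hole and has compact support in $\Ann$. Put
\[
\tilde\phi_n(f)=\phi_n((1-\kappa)f)+\sum_c\lambda_{n,c}(\kappa f|_c),\qquad f\in C(\widetilde Y_n).
\]
By \eqref{eq:cut}, the maps $\phi_n$ and $\sum_c\lambda_{n,c}$ agree asymptotically on admissible functions supported in the balls $\Ball$.
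Hence $\tilde\phi_n(f_n\circ q)\approx\phi_n(f_n)$.
The computation \eqref{eq:glue} shows that $\tilde\phi_n$ is asymptotically multiplicative on bounded sequences that are equicontinuous on the perforated simplices.
Put $\psi_n(f)=\tilde\phi_n(f\circ\nu)$.
The estimate follows from $\|f_n\circ q-f_n\circ\nu\|\le\osc(f_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
By Lemma~\ref{lem:allX} we may apply Proposition~\ref{prop:step} for $p=d,\dots,1$.
This leaves a $0$-dimensional approximation $(\psi_n)$.
Apply Lemma~\ref{lem:cut} to it, with $\Ball$ a point.
Then $\sum e_c\approx1$, so $\sum e_c=1$ for large $n$.
The maps $\pi_n(f)=\sum_cf(c)e_c$ are equivariant $*$-homomorphisms, and $\pi_n(f_n)\approx\psi_n(f_n)$ for all bounded sequences on the vertices.
\end{proof}

\section{Proofs of the main theorems}

We first record our source of unstable examples.

\begin{lem}\label{lem:realize}
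Let $Y$ be an invariant subcomplex of dimension $p\ge1$ of a triangulation of $T'$.
Suppose that some $\xi\in KK(\cA'(Y),\R)$ has nonzero restriction to an open $p$-simplex $c$.
Then $\Gamma$ is not stable over $\K$.
\end{lem}
\begin{proof}
Represent $\xi$ by two representations $\pi_\pm$ on a separable real Hilbert space whose difference is compact.
There are finite rank projections $E_j$, tending strongly to $1$, which asymptotically commute with $\pi_-$.
To obtain them, take invariant finite Borel partitions of $Y$ with mesh tending to zero.
Apply their spectral projections and the algebra $z(\C\rtimes G)$ to larger and larger finite sets of vectors, and add finite-dimensional subspaces of $\ker\pi_-(1)$.
Since $\pi_+-\pi_-$ is compact, both $\psi_j^\pm=E_j\pi_\pm E_j$ are asymptotic representations.

Restriction of $\xi$ to $c$ gives an element of $K_{-p}(\cA_c^\op)$.
It is computed by applying $(\pi_+,\pi_-)\otimes\mathrm{id}$ to a fixed class in $K_{-p}(C_0(\R^p)\otimes\cA_c\otimes\cA_c^\op)$, the product of $b$ with the identity bimodule.
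The compact differences are asymptotically supported on $E_j$.
So for large $j$ this element is the difference of the indices of $\psi_j^+$ and $\psi_j^-$ on $c$.
After passing to a subsequence, one of the two, say $\psi_j$, has nonzero index for all $j$.
Cutting down, we may assume that it is unital.

Suppose that $\Gamma$ is stable.
Lift the matrix units in $\cA'\cong M_{[A':A]}(\cA)$, the scalars, $J$, and the generators of $\Gamma$.
We find that $\psi_j$ is asymptotically equal to a sequence of representations of $\cA'$.
Their spectra approach $Y$.
Using an equivariant neighbourhood retraction, we may take them to be representations of $\cA'(Y)$.
But a finite-dimensional representation has index zero on $c$, because its finitely many points in $c$ can be pushed to the boundary.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(iii) implies (ii).}
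Otherwise there are $\delta_n$-representations whose distances $\e_n$ to the representations satisfy $\e_n/\sqrt{\delta_n}\to\infty$.
As $\e_n\le2$, we have $\delta_n\to0$.
Choose integers $m_n$ with $m_n^2\delta_n\to0$ and $m_n\e_n\to\infty$.
Pass to systems, and apply Lemma~\ref{lem:ucp} and Theorem~\ref{thm:lift}.
A character $a$ has oscillation $O(|a|/m_n)$.
So there is a constant $c>0$ such that, for large $n$,
\[
\|\pi_n(a)-U^a\|\le\tfrac12\qquad\text{whenever }|a|\le cm_n .
\]
Lemma~\ref{lem:boot} now gives $\e_n=O(1/m_n+m_n\delta_n)=O(1/m_n)$, a contradiction.

Clearly (ii) implies (i).

\emph{(i) implies (iii).}
We apply Lemma~\ref{lem:realize} to each way in which (iii) can fail.

Suppose an open simplex $c$ has dimension greater than $p\ge1$, and $K_{-p}(\cA_c^\op)\ne0$.
Let $Y$ be the orbit of a small polyhedral $p$-sphere in $c$.
Then $\cA'(Y)$ is Morita equivalent to $C(S^p)\otimes\cA_c$, and the lemma applies.
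Taking $p=4$ and $p=2$ proves the first two conditions in (iii).

Let $0\ne\zeta\in Z_2(X)$.
Since $KK_{-1}(I_0,\R)=0$, the group $KK_{-1}(\cA(X^1),\R)$ embeds in $KK_{-1}(I_1,\R)$.
So $\zeta$ extends to $\cA(X^2)$, and the lemma applies with $Y=X^2$.

Let $0\ne\zeta\in Z_4(X)$, so that $d=4$.
Let $N$ be the kernel of the action of $G$ on $T'$. It is the stabilizer of every $4$-simplex.
Restricted to $C(T',\R)\otimes z(\C\rtimes N)$, the cycle $\zeta$ is the fundamental cycle of $T'$ with a constant coefficient.
The torus is a spin manifold, so this cycle extends to a $KK$-class of the whole algebra.
Induce that class from $N$ to $G$.
On the $4$-simplices the result is $[G:N]\zeta$, which is nonzero because the coefficients are torsion free.
The lemma applies with $Y=T'$.

\emph{The lower bound.}
Let $\sigma_1,\sigma_2$ be two Pauli matrices.
Induce the map $a\mapsto\exp(it(a_1\sigma_1+a_2\sigma_2))$ from $A=\Z^d$ to $\Gamma$, regard the result as real, and extend scalars to $\K$.
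This gives an $O(t^2)$-representation.
As complex operators, the images $U_i$ of a basis of $A$ form, up to $O(t^2)$, a direct sum of tuples $(\exp(itS_1),\dots,\exp(itS_d))$.
Here $(S_i)$ runs through a fixed finite list of Hermitian $2\times2$ tuples, none of which has a common eigenvector.
Hence there is $c>0$ such that
\[
\sum\nolimits_i\|(U_i-\lambda_i)\xi\|^2\ge ct^2
\]
for small $t$, all unit vectors $\xi$ and all scalars $\lambda_i$.
Every representation of $A$ has a common eigenvector, so its distance to $(U_i)$ is at least a constant times $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cryst}]
Let $A$ be the translation lattice.
Over a generic $\chi$ there is one irreducible complex representation, induced from $A$.
If $-1\notin P$, it is not self-conjugate, and the generic type is $\C$.
If $-1\in P$, any lift $s$ of $-1$ has $s^2=1$, so the representation has a real form and the generic type is $\K$.
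With Theorem~\ref{thm:main}, this proves (d) and the necessity of $-1\in P$ in (b) and (c).

We will use two properties of cycles.
First, the boundary map in \eqref{eq:bredon} sends a representation over a simplex to its limit over a face.
Second, if $A\subseteq\Gamma_1\subseteq\Gamma$, then restriction to the complex algebra $C^*(\Gamma_1)$ sends cycles to cycles.
The restricted cycle is invariant under the normalizer of $\Gamma_1$ in $\widetilde\Gamma$, where $J$ acts on $K_{-p}(\C)$ by $(-1)^{p/2}$.
For $\Gamma_1=A$ and $p=d\in\{2,4\}$, the restriction is a multiple of the fundamental cycle of $T$.
This restriction is injective, unless $d=2$ and the generic type is $\HH$.

\emph{Dimension two.}
Suppose first that the generic type is not $\HH$.
If $\K\ne\C$, then $J$ preserves the orientation of $T$ and negates the coefficient, so $Z_2=0$.
If $\K=\C$, a reflection in $P$ likewise forces $Z_2=0$.
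If $P$ contains no reflection, then no edge is fixed by a nontrivial element, and the fundamental cycle is a nonzero element of $Z_2$.

Now let $\K=\HH$ and $-1\in P$.
A cycle assigns an element of $\Z/2$ to each triangle.
Adjacent triangles get the same value: across a mirror by invariance, and across any other edge by the cycle condition.
If $P$ contains no reflection, there is no further condition, and $Z_2=\Z/2$.
These groups are $p2$, $p4$ and $p6$.

Suppose instead that $P$ contains a reflection, and let $\Gamma_1$ be the preimage of the subgroup it generates.
A character $\chi$ on the mirror has two extensions $\chi_\pm$ to $\Gamma_1$.
At $\chi=1$ we have $\chi_\pm^s=\overline{\chi_\pm}$.
By continuity this holds along the whole mirror circle through $1$.
Since $s^2=1$, the representations induced from $\chi_\pm$ then have real forms.
So over an edge of this circle, the generic representation splits into two inequivalent ones of type $\HH$.
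The boundary map is the diagonal $\Z/2\to(\Z/2)^2$, and the two adjacent triangles lie in one orbit.
Hence $Z_2=0$. This proves (a).

\emph{Dimension three.}
Let $\K=\R$ and $-1\in P$, and let $\zeta\in Z_2$.
It can be nonzero only on triangles fixed by a reflection in $P$.
Fix a reflection, and define $\Gamma_1$ and $\chi_\pm$ as above.
Over a triangle in its mirror there are two cases.
If $\chi_\pm^s=\overline{\chi_\pm}$, both representations have type $\R$.
Otherwise there is a single representation, of type $\C$.
Its coefficient $n\in\Z$ restricts, for a suitable choice of generator, to coefficients $(n_+,n_-)=(n,-n)$ for $\chi_\pm$.

In the restricted cycle, triangles outside the mirror contribute equally to $\chi_+$ and $\chi_-$ along an edge in the mirror.
Hence $\chi_+\mapsto n_+-n_-$ is an integral $2$-cycle on the double cover $\mathrm{Hom}(\Gamma_1,U(1))$ of the mirror.
This space is a union of $2$-tori, on which $J$ acts by inversion.
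The torsion of the abelianization of $\Gamma_1$ is killed by $2$, by the transfer to $A$.
So $J$ preserves each torus, and it preserves its orientation.
It negates the coefficient, so $n_+=n_-$ and $n=0$.
This proves (b).

\emph{Dimension four.}
Let $\K=\R$ and $-1\in P$.
If $P$ preserves orientation, then so does $F$, and the fundamental cycle is a nonzero element of $Z_4$.
Otherwise $Z_4=0$ by restriction to $A$.

Suppose that $\Gamma$ is generated by reflections, so that it is an affine Weyl group $A\rtimes P$.
Since $-1\in P$, the types over $\chi$ are those of the real irreducible representations of the stabilizer $P_\chi$.
On a simplex of dimension at least two, $P_\chi$ is a finite subgroup of $O(2)$.
All types are $\R$ unless it is cyclic of order at least three.

To exclude this, write $T=\R^4/\Lambda$ with $\Lambda$ the weight lattice, and let $\Lambda_0$ be the root lattice.
Then $P_\chi$ is a point stabilizer in $\Lambda\rtimes P$, and point stabilizers in $\Lambda_0\rtimes P$ are generated by reflections.
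So if $P_\chi$ contains no reflection, it embeds in $\Lambda/\Lambda_0$.
The Weyl group acts trivially on this quotient and contains $-1$, so the quotient is killed by $2$.
Hence (iii) holds, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Let $\Gamma$ be generated by $u$, $v$ and a central involution $w$, with $uv=wvu$.
The complex dual of $\Gamma$ consists of two $2$-tori, on which $w=1$ and $w=-1$.
Complex conjugation acts on each by inversion, so the generic type is $\C$.
A $2$-cycle restricts injectively to multiples of their fundamental cycles, and these vanish by $J$-invariance.
So Theorem~\ref{thm:main}(ii) holds over $\R$ and $\HH$.
Apply it to $u\mapsto U$, $v\mapsto V$, $w\mapsto\pm1$.
For a small defect, the nearby representation sends $w$ to an involution close to $\pm1$, and hence to $\pm1$.
\end{proof}

\end{document}
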